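\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Dynamic phase transition in the kinetic Ising model:\\
Unequal exponents of fluctuations and responses at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-lattice Ising ferromagnet in an oscillating field, evolving by sequential Metropolis sweeps, is treated rigorously at low temperature. Both dynamic phases are shown to exist, with transition temperature $T_d\simeq2(2-h_0)/\ln2$ as the field amplitude $h_0$ tends to $2$. Simulations have suggested that fluctuations and responses grow with identical exponents as $T\uparrow T_d$. On this part of the phase boundary, outside an exponentially narrow window around $T_d$, they do not. The fluctuation of the dynamic order parameter has exponent $5$ and the susceptibility has exponent $3$. The fluctuation of the energy has exponent $3$, while the specific heat crosses over from $1$ to $2$. All amplitudes are found exactly. Along a curve exponentially close to the phase boundary, the fluctuation of the order parameter tends to infinity while the susceptibility tends to zero.
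\end{abstract}
\maketitle

\section{Introduction}

At an equilibrium transition, fluctuations and responses both follow from one partition function. A driven system has no such function, and their relation must be found from the dynamics. The standard test case is the Ising ferromagnet in an oscillating field. Tom\'e and de Oliveira \cite{tom} found in mean-field theory that its cycle-averaged magnetization $Q$ becomes nonzero below a temperature $T_d$ which depends on the field amplitude $h_0$. Lo and Pelcovits \cite{lo}, and Acharyya and Chakrabarti \cite{ac}, observed this transition in lattice simulations.

Acharyya \cite{ma} asked whether the fluctuation-dissipation theorem survives near $T_d$. Using sequential Metropolis sweeps, he compared the variance of $Q$ with $-d\av Q/dh_0$, and the variance of the energy with the specific heat. Within each pair he found the same power of $T_d-T$, and he noted that analytic support was lacking. Later simulations \cite{srn,kor} and a Ginzburg--Landau argument \cite{ftr} placed the transition in the equilibrium Ising class. Robb, Rikvold, Berger and Novotny \cite{robb}, using random updates, found numerically that the variance of $Q$ is proportional to the response to a constant bias field, with an effective temperature as the coefficient. Analytic results on the responses have come from mean-field theory, through Gallardo \emph{et al.}\ \cite{gal} and recently Xu, Khodabandehlou and Maes \cite{xkm}. For the nearest-neighbor model, even the existence of the transition does not seem to have been proved.

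A separate line of work began with Toom \cite{toom}, whose cellular automata keep two stable phases under a bias \cite{bg}. Specially designed periodic Hamiltonians can imitate these automata \cite{mzyz,slk}. Panchariya and Huse \cite{ph} have simulated a Toom-like model in a static field $h$, in the limit $T\to0$ with $(2-h)/T$ fixed. A similar limit is used below.

In this paper the question of Ref.~\cite{ma} is answered, for the dynamics used there, at the low-temperature end of the phase boundary. Ordinary sweeps in an oscillating field turn out to erode droplets as Toom's rule does. This makes it possible to locate $T_d$ and to obtain the following exponents of $(T_d-T)^{-1}$:
\begin{center}
\begin{tabular}{lcc}
\hline
 & fluctuation & response\\
\hline
order parameter & $5$ & $3$\\
energy & $3$ & $1$, then $2$\\
\hline
\end{tabular}
\end{center}
They hold up to a distance from $T_d$ that is exponentially small in $1/T$. The response to a bias also has exponent $3$, so the effective temperature, in units of $T$, grows as $(T_d-T)^{-2}$. Nothing is claimed about the exponents inside the remaining window.

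Section II describes the model and reduces it to a droplet problem. Section III gives the results, and Sec.~IV is a summary.

\section{Model and method}

\subsection{The model}

The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}s_is_j-h_t\sum_is_i,\quad
h_t=h_0\cos\frac{2\pi t}{P}+b .
\end{equation}
Here $t$ counts sweeps, the period $P$ is a fixed even integer ($P=100$ in Ref.~\cite{ma}), and $|h_t|<2$. The bias $b$ is zero unless stated otherwise. Each sweep visits an $L\times L$ lattice row by row. A spin $s$ with $n$ down neighbors flips with probability
\begin{equation}
a_t(s,n)=\min\{1,e^{-2s(4-2n+h_t)/T}\}.
\end{equation}
All spins start up. To select a phase, the boundary spins are held up, in place of the periodic boundaries of Ref.~\cite{ma}.

Cycle $j$ consists of the sweeps $jP\le t<(j+1)P$. Let $Q$ and $E$ be the averages over this cycle of $L^{-2}\sum_is_i$ and $-L^{-2}\sum_{\langle ij\rangle}s_is_j$. All results refer to the limit $L,j\to\infty$, taken first.

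Sweeps with $t\equiv0$ and $t\equiv P/2\pmod P$ are called \emph{crests} and \emph{troughs}. The probabilities $a_t(+,1)$ and $a_t(+,0)$ are largest in a trough, where they equal
\begin{equation}
p=e^{-2(2-h_0+b)/T},\qquad \epsilon=p\,e^{-4/T}.
\end{equation}
Put
\begin{equation}
q=1-p,\qquad \mu=1-2p,\qquad \eta=e^{-2g/T},
\end{equation}
where $g\le2$ is the smallest nonzero number among $2|\cos(2\pi t/P)|$ and $2-2|\cos(2\pi t/P)|$. The transition will be found at $\mu\approx0$.

Throughout, $T$ is small, and $\simeq$ means that the ratio tends to one. The positive constants $K$ and $c$ may change from line to line. They depend only on $P$ and on the fixed exponents $\gamma$ and $\theta$ introduced below.

\subsection{Clusters of down spins}

Label the update of site $(x,y)$ in sweep $t$ by $v=(u,\tau,t)$, with
\begin{equation}
u=x-y,\qquad \tau=x+y+2t .
\end{equation}
It reads two \emph{new inputs} $(u\pm1,\tau-1,t)$, two \emph{old inputs} $(u\pm1,\tau-1,t-1)$, and its own previous value $(u,\tau-2,t-1)$. These five updates are regarded as linked to $v$.

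Give each update an independent coin for every pair $(s,n)$, with success probability $a_t(s,n)$. The spin flips if the coin of the pair actually met succeeds. An update is a \emph{seed} if its coin $(+,0)$ succeeds, and \emph{open} if its coin $(+,1)$ succeeds. It is a \emph{fault} if it is a seed, or if it lies in a crest and its coin $(+,1)$ or $(+,2)$ succeeds.

Call a finite set $S$ of updates \emph{admissible} if every $v\in S$ that is not a fault has
\begin{enumerate}
\item[(i)] at least one input in $S$,
\item[(ii)] at least two, unless $v$ is open, and
\item[(iii)] at least three, if $v$ lies in a crest.
\end{enumerate}
Assume $h_0+b>0$. A down spin then flips with certainty if $n\le1$, or if $n=2$ in a crest. So in any finite run the updates giving a down spin form an admissible set. This remains true if some updates are frozen up, or some coins $(+,n)$ are forced to fail. Unions and connected components of admissible sets are admissible. A connected admissible set is called a \emph{cluster}.

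The natural scales of $u$ and $\tau$ are
\begin{equation}
w=\lceil 1/(|\mu|T^2)\rceil,\qquad k=\lceil w/|\mu|\rceil .
\label{scales}
\end{equation}
Distances between updates are measured by $\max(|\Delta u|/w,|\Delta\tau|/k,|\Delta t|/P)$.

\begin{proposition}
Let $\mu\ge e^{-1/T}$, and let faults have probability at most $\phi$, where $\phi\mu^{-4}\le e^{-\gamma/T}$ for a fixed $\gamma>0$. Then, for all $r\ge0$, the probability that a given update lies in a cluster reaching distance $r$ from it is at most $e^{-c(1+r)/T}$.
\end{proposition}

The proof uses a form of Toom's contour argument \cite{toom}, close to the versions of Berman and Simon and of G\'acs \cite{bs}; see also Ref.~\cite{sst}.

\begin{lemma}
Let a finite connected graph have totally ordered vertices, some of them called bad, and edge lengths at most $1$. Let $F_1,F_2,F_3$ be functions on the vertices that sum to zero and change by at most $\lambda$ along an edge. Suppose that every vertex that is not bad has, for each $i$, an earlier neighbor at which $F_i$ is larger by at least the length of the edge. Then any vertices $z_1,z_2,z_3$ lie in a connected subgraph $\Gamma$, with $n\ge1$ bad vertices, whose total length satisfies
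\begin{equation}
|\Gamma|+\sum_iF_i(z_i)\le(3\lambda+2)(n-1).
\label{toomineq}
\end{equation}
\end{lemma}

\begin{proof}
Use induction on the number of vertices. A single vertex must be bad, and the claim holds. Otherwise let $z$ be the last vertex. Call the components left by deleting $z$ pieces, and count $\{z\}$ as one more piece if $z$ is bad. Each piece satisfies the hypotheses.

If $z$ is not bad, move each $z_i$ that equals $z$ to the earlier neighbor provided for $F_i$, and put that edge in $\Gamma$. The increase of $\sum F_i(z_i)$ pays for the added length. The $z_i$ now lie in $m\le3$ pieces. If $m=1$, the induction hypothesis finishes the proof.

If $m\ge2$, choose in each of these pieces a vertex equal or adjacent to $z$. Apply the induction hypothesis to the piece, with that vertex in place of each $z_i$ lying elsewhere, and add the $m$ inequalities. Each $i$ is replaced $m-1$ times and $\sum F_i(z)=0$, so the extra terms sum to at least $-3\lambda(m-1)$. Joining the pieces through $z$ costs a length at most $m\le2(m-1)$. The right sides add up to at most $(3\lambda+2)(n-m)$, which gives (\ref{toomineq}).
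\end{proof}

\begin{proof}[Proof of the Proposition]
\emph{Bad blocks.} The right test walk from an update moves to the left new input at open updates, and to the right new input otherwise. Its steps are independent, with mean at least $\mu$. The left test walk is its mirror image. Put $M=2P+5$. Call an update regular if each of its test walks has advanced at least $\mu n-w$ after $n$ steps, until it has advanced $2Mw$. This involves at most $(2M+1)k$ steps. By Hoeffding's inequality it fails with probability at most $Kke^{-cw^2/k}\le e^{-c/T^2}$.

Cut each cycle into blocks of size $w\times k$ in $(u,\tau)$. A block is bad if its cycle contains a fault or an irregular update within $3Mw$ in $u$ and $3Mk$ in $\tau$ of it. These events have a bounded range of dependence, counted in blocks. Their probability is at most $\delta=Kwk(\phi+e^{-c/T^2})$.

\emph{The graph.} Given a cluster $S$, take as vertices the blocks that meet it. Give each block the coordinates $(u,\tau,j)$ of a member of $S$ in it with least $\tau$, and order the blocks by this $\tau$. Join two blocks if $|\Delta u|\le2Mw$, $|\Delta\tau|\le2Mk$ and $|\Delta j|\le1$. The length of the edge is $\max(|\Delta u|/k,|\Delta\tau|/k,|\Delta j|)/(2M)$. Put
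\begin{equation}
F_{1,2}=\pm\frac uw+\frac{\tau}{2k}-2Mj,\qquad F_3=-\frac\tau k+4Mj .
\end{equation}

\emph{The earlier neighbors.} Start from the chosen member of a block that is not bad. Move repeatedly to an input in $S$, preferring an old input, then the right new one, then the left new one. By (ii), the last choice occurs only at open updates. Within a sweep the path therefore never passes to the left of the right test walk from its entry point. Stop when the path leaves the cycle or has advanced $Mw$.

The path changes sweep at most $P$ times, so after $n$ steps it has advanced at least $\mu n-2Pw$. It thus stops within $(M+2P)k$ steps, in an earlier block with $\Delta\tau\ge-(4P+6)k$. If it is still in the cycle, then $\Delta u\ge(2P+4)w$. If not, then $\Delta j=-1$ and $\Delta u\ge-(2P+1)w$. In both cases $\Delta F_1\ge1$. The mirror image serves for $F_2$.

For $F_3$ take $w$ steps, preferring new inputs. By (iii) this path cannot leave the cycle. It ends in a block with $\Delta j=0$, $\Delta\tau\le-w$ and $|\Delta u|\le2w$. So $\Delta F_3=|\Delta\tau|/k$ exceeds the length of the edge.

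\emph{Counting.} Let $S$ contain $v$ and an update at distance at least $r$ from $v$. Distribute $z_1,z_2,z_3$ over their two blocks so that $\sum F_i(z_i)=\max(|\Delta F_1|,|\Delta F_2|)$. This is at least $|\Delta u|/w$, while $|\Gamma|$ controls $|\Delta\tau|/k$ and $|\Delta j|$. The Lemma gives $n\ge c(1+r)$ and $|\Gamma|\le Kn$.

Walk around a spanning tree of $\Gamma$, recording the current $k\times k\times P$ box after each unit of length. There are at most $K^n$ possible records, and each confines $\Gamma$ to at most $Knk/w$ blocks. Among the $n$ bad blocks, $m=\lceil cn\rceil$ are far enough apart to be independent. For given $n$ the probability is therefore at most
\[
K^n\binom{Knk/w}{m}\delta^m\le(K\delta k/w)^{m}.
\]
Finally $K\delta k/w\le KT^{-4}\mu^{-4}(\phi+e^{-c/T^2})\le e^{-\gamma/(2T)}$. Summing over $n$ completes the proof.
\end{proof}

At $b=0$ one may take $\phi=3e^{-2h_0/T}=3e^{-4/T}/p$. Considering $p\le1/4$ and $p>1/4$ separately shows that the Proposition applies whenever
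\begin{equation}
h_0\ge1,\qquad \mu\ge e^{-4\theta/T},\qquad 0<\theta<1/4 .
\label{range}
\end{equation}

\subsection{Reduction to a finite box}
\label{box}

Let $f$ be the indicator that the update $v$ gives a down spin, or that it differs from a given new input. Both $Q$ and $E$ are linear in such indicators. Let $f_r$ be the value of $f$, for the same coins, when all updates farther than $r$ from $v$ are frozen up.

If $f\ne f_r$, a linked chain of disagreements leads back out of this box. Each of its members is down in one of the two runs, so the chain lies in a cluster. Hence $\Pr(f\ne f_r)\le Ke^{-cr/T}$. Indicators computed in disjoint boxes are independent, so covariances decay in the same way.

Responses can be bounded similarly. Let $D$ be $T\partial_{h_0}$, $T\partial_b$ or $T^2\partial_T$, so that $|Da|\le Ka$ for every coin. The bias derivative is taken from the side $b>0$, because the Metropolis rate has a kink at zero field. For a function $Y$ of the coins,
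\begin{equation}
D\av Y=\sum_{\rm coins}(Da)\av{\Delta Y},
\label{russo}
\end{equation}
where $\Delta Y$ is the change when the coin is switched from failure to success. Suppose that $|Y|\le1$, and that $\Delta Y\ne0$ forces an event $\mathcal A$ when the coin succeeds. Then
\begin{equation}
|(Da)\av{\Delta Y}|\le Ka\Pr(\mathcal A\,|\,{\rm success})\le K\Pr(\mathcal A).
\label{term}
\end{equation}

Take $Y=f-f_r$ and a coin at distance $r'$. If $\Delta Y\neq0$, the four runs involved contain chains of disagreement both to the coin and out of the box. The union of their down sets is admissible when the coin succeeds. So this term is at most $Ke^{-c\max(r,r')/T}$. There are at most $KV(1+r')^3$ coins within distance $r'$, where
\begin{equation}
V=wk\le KT^{-4}\mu^{-3}\le e^{4/T}.
\end{equation}

These bounds are uniform in $L$ and $j$. The limit $L,j\to\infty$ therefore exists and commutes with $D$. By fixing $r$ large, each mean, response and sum of covariances can be computed in a box of $O(V)$ updates. The error is smaller than any prescribed power of $e^{-1/T}$, and is omitted from now on.

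\subsection{A single droplet}

Let $h_0=2-O(T)$. Call a coin \emph{rare} if $a<1$ and it is neither a coin $(+,1)$ in a trough nor a coin $(-,3)$ in a crest. Rare coins have $a\le K\eta$, and seeds outside troughs have probability at most $K\epsilon\eta$. Consider an all-up lattice with one seed in a trough, and let all other rare coins fail.

\emph{Birth.} In the trough, a spin turns down surely if both new inputs are down, and with probability $p$ if one is. This is compact directed percolation \cite{dk,ess}. On the $d$th antidiagonal after the seed, the down spins fill an interval $[l_d,r_d]$ of $u$. Each end steps outward with probability $p$ and inward with probability $q$. The result is a staircase polygon with $N$ antidiagonals, area $A$ and perimeter $2(N+1)$. A given polygon has probability $p^{N-1}q^{N+1}$.

\emph{Later sweeps with $h_t<0$.} A spin now ends down exactly when $n\ge2$. No spin does so until an update has both old inputs down. The first such sweep therefore removes the first $H$ antidiagonals, where $d=H+1$ is the first antidiagonal holding two sites ($H=N$ if there is none). Clearly $\Pr(H\ge m)\le2^{1-m}$. Beyond $d=H$, induction on $d$ gives the new ends
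\begin{align*}
r'_d&=\min(r'_{d-1},r_{d+1})+1\in\{r_d,r_d+2\},\\
l'_d&=\max(l'_{d-1},l_{d+1})-1\in\{l_d,l_d-2\},
\end{align*}
except that the last antidiagonal either keeps its one site or loses it. The result is again a staircase polygon, now with $H=0$.

\emph{Erasure.} The first sweep with $h_t\ge0$ removes the whole polygon. By induction along the sweep both new inputs are up, so each down spin has $n\le2$ and flips. An up spin could flip only if both old inputs were down, and this does not happen outside a staircase polygon.

The droplet thus lives for $\nu=\lceil P/4\rceil$ sweeps, all in one cycle. It never uses a coin $(-,3)$ in a crest or a coin $(+,2)$ at zero field. Its area and perimeter, summed over its life, are
\begin{equation}
W=\nu A+O(N),\qquad Z=2\nu N+O(H+1).
\label{WZ}
\end{equation}

The moments of $N$ and $A$ belong to the known theory of compact percolation \cite{ess} and are quickly derived. The number of sites on an antidiagonal rises by one with probability $p^2$ and falls by one with probability $q^2$. Balancing up and down crossings, it takes the value $x$ on average $G_x=q^{-2}(p/q)^{2x-2}$ times. Starting from $x$, the mean length is $x/\mu$ and the mean area is $x^2/(2\mu)+(p^2+q^2)x/(2\mu^2)$. As $\mu\to0$, $\sum_xG_xx^m\simeq4\,m!\,(4\mu)^{-m-1}$. With a bar for the average over droplets, this gives
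\begin{align}
\overline N&=\frac1\mu,\qquad \overline A=\frac{q^2}{\mu^2},\label{m1}\\
\overline{N^2}&=\sum_xG_x\Big(\frac{2x}{\mu}-1\Big)\simeq\frac1{2\mu^3},\label{m2}\\
\overline{A^2}&=\sum_xG_x\Big(\frac{x^3}{\mu}+\frac{p^2+q^2}{\mu^2}x^2-x^2\Big)\simeq\frac5{32\mu^5}.\label{m3}
\end{align}
Differentiating the weight $p^{N-1}q^{N+1}$ gives, for a function $Y$ of the polygon,
\begin{equation}
\partial_p\overline Y=\overline{Y(\mu N-1)}/(pq).
\label{dp}
\end{equation}

\subsection{Error of the droplet approximation}
\label{err}

Work in the box of Sec.~\ref{box}. Let $\mathcal A$ be the event that it contains a seed outside the troughs, or a seed together with another successful rare coin. Then $\Pr(\mathcal A)\le K\epsilon\eta V^2$. Its contribution to a mean or to a sum of covariances is at most $KV\Pr(\mathcal A)$. By (\ref{russo}) and (\ref{term}), the same holds for a response.

Outside $\mathcal A$, all spins stay up unless exactly one rare coin succeeds and it is a seed in a trough. The probability that all other rare coins fail is $1-O(\eta V)$, and $D$ of it is $O(\eta V)$. Replacing it by $1$ costs $O(\epsilon\eta V^3)$. So does dropping the products of means from the covariances, since each mean is $O(\epsilon V)$. The one-droplet run has an admissible down set, so the box can be removed again as in Sec.~\ref{box}.

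One droplet lowers $L^2Q$ by $2W/P$ and raises $L^2E$ by $2Z/P$. Summing over the position of the seed,
\begin{align}
1-\av Q&=\frac{2\epsilon}{P}\,\overline W, &
L^2\delta Q^2&=\frac{4\epsilon}{P^2}\,\overline{W^2},\label{dropQ}\\
2+\av E&=\frac{2\epsilon}{P}\,\overline Z, &
L^2\delta E^2&=\frac{4\epsilon}{P^2}\,\overline{Z^2},\label{dropE}
\end{align}
where $\delta Q^2$ and $\delta E^2$ are the variances. These equations, and $D$ of the two on the left, hold with errors $O(\epsilon\eta T^{-12}\mu^{-9})$. The errors are $o(\epsilon T\mu^{-2})$ in the limit
\begin{equation}
T\to0,\quad\mu\to0,\quad\mu\ge\eta^\theta\quad(0<\theta<1/7).
\label{lim}
\end{equation}

\section{Results}

Write $\kappa=2\lceil P/4\rceil/P$, which is $1/2$ for $P=100$. Theorem~\ref{tb} below shows that, for $P\ne4$, the parameter $\mu$ is a reduced temperature in the limit (\ref{lim}):
\begin{equation}
\mu\simeq(\ln2)\,(T_d-T)/T_d .
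\label{red}
\end{equation}

\subsection{Susceptibility and fluctuation of the dynamic order parameter}

The susceptibilities of Refs.~\cite{ma} and \cite{robb} are, respectively,
\[
\chi=-\partial\av Q/\partial h_0,\qquad \chi_b=\partial\av Q/\partial b\,\big|_{b=0^+}.
\]

\begin{theorem}
\label{tq}
In the limit (\ref{lim}),
\begin{equation}
L^2\delta Q^2\simeq\frac{5\kappa^2\epsilon}{32\,\mu^5},\qquad
T\chi\simeq T\chi_b\simeq\frac{\kappa\epsilon}{\mu^3}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{WZ}), (\ref{m2}), (\ref{m3}) and the Schwarz inequality, $\overline{W^2}=\nu^2\overline{A^2}+O(\mu^{-4})$. With (\ref{dropQ}) this gives the fluctuation.

Next, $\partial_p\overline A=2q/\mu^3$, and (\ref{dp}) gives $\partial_p\overline{(W-\nu A)}=O(\mu\overline{N^2}+\overline N)=O(\mu^{-2})$. Both $T\partial_{h_0}$ and $-T\partial_b$ multiply $\epsilon$ and $p$ by $2$. Up to the error in (\ref{dropQ}), both responses therefore equal $(4\epsilon/P)(\overline W+p\,\partial_p\overline W)\simeq\kappa\epsilon/\mu^3$.
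\end{proof}

The effective temperature defined in Ref.~\cite{robb} is thus
\begin{equation}
T_{\rm eff}=\frac{L^2\delta Q^2}{\chi_b}\simeq\frac{5\kappa}{32}\,\frac{T}{\mu^2}.
\end{equation}
Equation (\ref{dp}) explains the mismatch. In equilibrium a field couples to the area of a droplet, so the response and the fluctuation both measure $\overline{A^2}$. Here the field couples to $\mu N-1$. For the dominant droplets this is of order $\mu^{-1}$, whereas their area is of order $\mu^{-3}$.

The prefactor $\epsilon$ in Theorem~\ref{tq} is small. Closer to the transition, the growth of the fluctuation overcomes it.

\begin{theorem}
\label{td}
Let $T\to0$ along the curve $\mu=e^{-4\theta/T}$, with $1/5<\theta<2/9$. Then, for every even $P$,
\[
L^2\delta Q^2\to\infty\qquad\text{and}\qquad\chi\to0 .
\]
\end{theorem}

\begin{proof}
Condition (\ref{range}) holds, so Sec.~\ref{box} applies. In the sum of covariances, the products of means total $O(\epsilon^2V^3)$. The other terms are nonnegative. Among them keep only pairs of updates in the trough, on the event that the box has just one seed and that it lies in this trough. The down spins of that sweep then form the polygon described above. Removing the box as in Sec.~\ref{err},
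\[
L^2\delta Q^2\ge\frac{4\epsilon}{P^2}(1-K\epsilon V)\overline{A^2}-K\epsilon^2V^3\ge c\,\epsilon\mu^{-5}.
\]
The last step uses $\theta<1/4$. The bound diverges because $\theta>1/5$.

For the response, write (\ref{russo}) as
\[
D\av{f_r}=\Big\langle f_r\sum_{\rm coins}\frac{(\omega-a)\,Da}{a(1-a)}\Big\rangle ,
\]
where $\omega\in\{0,1\}$ is the outcome of the coin. Only coins with $a\le1/2$ depend on $h_0$. The seed coins contribute $O(\epsilon V)$. The rest of the sum is independent of the seeds and has mean square $O(V)$. Also $f_r=0$ unless the box contains a seed, which has probability $O(\epsilon V)$. Hence
\[
T|\chi|\le K\epsilon V^{3/2}\le K\epsilon T^{-6}\mu^{-9/2},
\]
which is exponentially small because $\theta<2/9$.
\end{proof}

\subsection{Specific heat and fluctuation of the energy}

As in Ref.~\cite{ma}, the specific heat is $C=\partial\av E/\partial T$ at fixed $h_0$.

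\begin{theorem}
\label{te}
In the limit (\ref{lim}),
\begin{equation}
L^2\delta E^2\simeq\frac{2\kappa^2\epsilon}{\mu^3},\qquad
T^2C\simeq\kappa\epsilon\Big(\frac8\mu+\frac{2T\ln2}{\mu^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The moments of $H$ are bounded, so $\overline{N(H+1)}=O(\mu^{-3/2})$. Equations (\ref{WZ})--(\ref{dp}) then give
\[
\overline Z\simeq2\nu/\mu,\qquad\overline{Z^2}\simeq2\nu^2/\mu^3,\qquad\partial_p\overline Z\simeq4\nu/\mu^2 .
\]
Insert these in (\ref{dropE}), using $T^2\partial_T\epsilon\simeq4\epsilon$ and $T^2\partial_Tp=Tp\ln(1/p)\simeq\frac12T\ln2$.
\end{proof}

The exponent of the specific heat is $1$ for $\mu\gg T$ and $2$ for $\mu\ll T$. Both are smaller than the exponent $3$ of the fluctuation.

\subsection{Location of the dynamic transition}

\begin{theorem}
\label{tb}
(a) Fix $0<h_0<2$ and $|b|<\min(h_0,2-h_0)$. As $T\to0$, $\av Q\to1$ if the initial and boundary spins are up, and $\av Q\to-1$ if they are down.

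(b) Let $b=0$, $1\le h_0<2$, $0<\theta<1/4$ and $T<T_0(P,\theta)$. If $\mu\ge e^{-4\theta/T}$, then $\av Q>1/2$. If $\mu\le-\eta^\theta$ and $P\ne4$, then the limiting state is the same for all initial and boundary conditions, and $\av Q=0$.
\end{theorem}

As $h_0\uparrow2$, part (b) confines the change from order to disorder to
\begin{equation}
T_d=\frac{2(2-h_0)}{\ln2}\,\big[1+O(\eta^\theta)\big]
\end{equation}
for every $\theta<1/4$. This gives (\ref{red}).

Part (a) includes the amplitudes $0.1$ and $0.2$ of Ref.~\cite{ma}. It also excludes, at low temperature, any free energy in which $b$ is conjugate to $Q$. Convexity would make every value of $\av Q$ at a bias $b>0$ at least as large as every value at $-b$, and part (a) contradicts this. The same reasoning applies to Toom's model \cite{bg}.

\begin{proof}
The statements about order follow from the Proposition with $r=0$. For down boundaries, use the symmetry that reverses all spins and $b$ and shifts $t$ by $P/2$.

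Now let $\mu\le-\eta^\theta$. Split time into half-cycles, each beginning with a trough or a crest. Call an update \emph{aligned} if its result has the sign of the field in the first sweep of its half-cycle. By symmetry it suffices to describe a half-cycle that begins with a trough $t_0$.

Put $\ell=12k$. Row $R$ consists of the updates of this half-cycle with $R\ell<\tau\le(R+1)\ell$. The \emph{cell} $(U,R)$ is its part with $|u-Uw|\le w$. The \emph{entrance} of the cell consists of the updates of the half-cycle with $\tau=R\ell$ and $|u-Uw|\le3w$. Two facts are needed for cells away from the boundary.

\smallskip\noindent
\emph{Spreading.} Given sweep $t_0-1$, there is an event of probability $1-\delta$, with $\delta\to0$ uniformly as $T\to0$, on which an aligned entrance forces the cell and the entrances of $(U\pm1,R+1)$ to be aligned. It depends only on the coins in row $R$ with $|u-Uw|\le20w$.

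\smallskip\noindent
\emph{Creation.} There is an event of probability $\rho>0$, depending only on the coins in row $R-1$, that forces the entrance of $(U,R)$ to be aligned.

\smallskip
\emph{Proof of spreading.} Take $U=0$, and require that no rare coin succeeds in the strip $|u|\le20w$ of the row. This fails with probability at most $K\eta wk\to0$. In the trough, an update with $n\ge2$ then gives a down spin. Let $o(u,\tau)$ be the spin left by sweep $t_0-1$ at the site of the trough update $(u,\tau)$. If a down interval ends on the right at $r$ at time $\tau$, it extends at time $\tau+1$ at least to the following point.
\begin{enumerate}
\item[A.] If $o(r,\tau+2)$ or $o(r+2,\tau+2)$ is down, to $r+1$. If $o(r+2,\tau+2)$ is down and $o(r+3,\tau+1)$ is up, it jumps to $r+3$ when $(r+3,\tau+1)$ is open.
\item[B.] Otherwise, if $o(r+1,\tau+1)$ is up, to $r+1$ when $(r+1,\tau+1)$ is open and to $r-1$ when it is not.
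\item[C.] Otherwise, to $r-1$.
\end{enumerate}
In the walk so defined, C cannot follow B or C. Let $\Phi=r-1$ if the next step is C, and $\Phi=r$ otherwise. Step C leaves $\Phi$ unchanged, and B raises it by $|\mu|$ on average. Step A raises it by at least $1$, unless it makes no jump and is followed by C, when $\Phi$ is unchanged.

In a sequence C, A, C the two steps C supply the two conditions on $o$ for a jump. That jump has probability $p>1/2$ and raises $\Phi$ by at least $2$. So every step that follows C has mean at least $|\mu|$. Thus $\Phi$ is a submartingale with bounded increments, and at least one step in any three has conditional mean at least $|\mu|$.

By Azuma's inequality, with probability at least $1-e^{-c/T^2}$, all such walks started in the row advance at least $|\mu|n/4-w/2$ in $n$ steps, as long as they remain in the row and in $|u|\le12w$. The same holds for left ends. Start the walks at the ends of the entrance, and restart near $|u|=8w$ whenever one passes $10w$. At $\tau=R\ell+n$ the trough is then down for $|u|\le2w+|\mu|n/4$.

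By induction on $i$ and $n$, sweep $t_0+i$ is down for $|u|\le2w+|\mu|n/4-2i$. Indeed, each such update has both old inputs and at least one new input down. This region contains the cell and the two entrances.

\emph{Proof of creation.} In the finite part of row $R-1$ that can influence the entrance, let all coins $(+,n)$ succeed, and let all coins $(-,n)$ fail if they can. A result in the trough is then up only if the spin was down and $n\le1$.

Suppose $v$ is up. It has an up new input $v'$. The previous spin at $v$ is down and is an old input of $v'$, so both new inputs of $v'$ are up. For the same reason their common new input is up. But both old inputs of that update are down, a contradiction. The trough is therefore down from the fourth time step of the row onward. This settles $P=2$.

For $P\ge6$ the next sweep still has negative field, so it is down as well. Make one exception, by letting the coin $(-,4)$ succeed at a central site $z$ near the start of the row. In the following sweep $z$ flips down whatever its inputs are. The other sites of the quadrant $z+\mathbb N^2$ then have $n\ge3$ and stay down. Make a new exception at $z+(1,1)$, and repeat in each later sweep. The quadrants all begin within $O(P)$ time steps of the start of the row, so they cover the entrance.

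\emph{Loss of memory.} Consider two runs with the same coins. Call a cell bad if spreading fails for either run. Call it dirty if it is bad, or if its entrance fails to be aligned in either run. The runs agree in every cell that is not dirty. If $(U,R)$ is dirty but not bad, then both $(U\pm1,R-1)$ are dirty.

Explore these ancestors of a cell row by row, stopping at bad cells. In each row reached, choose a cell met that is not bad. If the original cell is dirty, creation must fail for the chosen one, and that event is independent of the rows explored so far. So the probability that a cell is dirty and its exploration lasts $n$ rows is at most $(1-\rho)^n$.

Fix an update $v$ and an integer $m_0$, and let the boundary and the initial time recede. With probability tending to one, all dirty cells within $m_0$ cells of $v$ have finite explorations. Form a graph from them and their explored ancestors, ordered by $R$. Join two cells by a unit edge if $U$, $R$ and the half-cycle index each differ by at most one. A disagreement at $v$ traces back through this graph over a distance $m_0$.

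Apply the Lemma with $F_1=2U$ and $F_2=F_3=-U$, placing the $z_i$ at the two ends of this chain so that $\sum F_i(z_i)\ge0$. It gives a connected set of $m\ge m_0$ cells, containing that of $v$, of which at least $cm$ are bad. Bad cells have a bounded range of dependence within a half-cycle, given the earlier half-cycles. The probability is therefore at most $\sum_{m\ge m_0}(K\delta^c)^m$, which tends to zero as $m_0\to\infty$.

The limiting state thus exists and is unique. It is then invariant under spin reversal combined with a shift by $P/2$, and so $\av Q=0$.
\end{proof}

\section{Summary}

The dynamic transition of the square-lattice Ising model with sequential Metropolis sweeps has been established and located at low temperature, for every even period $P\neq4$. Acharyya \cite{ma} found numerically that fluctuations and responses share their exponents, and Robb \emph{et al.}\ \cite{robb} found them proportional. In the regime solved here neither statement holds. The exponents are $5$ and $3$ for the order parameter, and $3$ and at most $2$ for the energy. The fluctuation can even diverge while the susceptibility vanishes, so it cannot in general be used as a substitute for the response.

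The results have definite limits. They concern the end $h_0\to2$ of the phase boundary, approached from the ordered side. Theorems~\ref{tq} and \ref{te} require $T\ll g$, and $g$ is about $0.004$ for $P=100$. They do not determine the behavior near $T_d$ at small amplitudes, or the asymptotic exponents inside the exponentially narrow window. Ising behavior with a finite effective temperature may well hold in both places. The proofs also rely on the fixed order of the updates, and do not cover random updating.

Finally, no simulation has been carried out here. The periods $P=2$ and $P=6$, for which $g=2$ and $g=1$, appear the most convenient for observing the new exponents and the coexistence of the two ordered states under a bias.

\end{document}
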